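\documentclass[11pt]{amsart}
\usepackage{geometry}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}
\newtheorem{observation}[theorem]{Observation}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cO}{\mathcal O}

\begin{document}

\title{Attaching ends to overtwisted discs in planar open books}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Ito and Kawamuro that an overtwisted planar open book contains a transverse overtwisted disc whose graph $G_{--}$ has only strongly essential ends. The argument also shows that an open book of any genus is tight if all of its fractional Dehn twist coefficients exceed one.
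\end{abstract}

\maketitle

\section{Introduction}

An open book $(S,\phi)$ determines a contact structure, and one would like to read from $\phi$ whether it is tight or overtwisted. A product of positive Dehn twists gives a tight structure \cite{El,G2}, and a monodromy that is not right-veering gives an overtwisted one \cite{HKM}. Between these extremes it helps to know how an overtwisted disc can be placed relative to the pages. This paper gives a new proof of the following result of Ito and Kawamuro, whose terms are recalled in Section~\ref{sec:review}.

\begin{theorem}[{\cite[Theorem 1.1]{IK}}]\label{thm:main}
If a planar open book $(S,\phi)$ supports an overtwisted contact structure, then it contains a transverse overtwisted disc $D$ with the following property.
\begin{description}
\item[(SE1)] Every vertex of $G_{--}(D)$ of valence at most one is strongly essential.
\end{description}
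\end{theorem}

Its main consequence concerns the fractional Dehn twist coefficients $c(\phi,C)$.

\begin{corollary}[{\cite[Corollary 1.2]{IK}}]\label{cor:tight}
A planar open book with $c(\phi,C)>1$ at every boundary component $C$ supports a tight contact structure.
\end{corollary}

The proof in \cite{IK} removes the offending vertices one at a time. Each removal rebuilds the disc and can create many new vertices, so a complexity made of branches and nesting levels is needed to stop the process. We remove no such vertices. Instead we \emph{attach} strongly essential ends to all the vertices of a disc. If the monodromy offers no end to attach, we show that the disc would embed in the standard $3$-sphere, which is absurd. No complexity of discs, foliation change or essential foliation is needed, and we use no result proved in \cite{IK}.

For pseudo-Anosov monodromy, tightness under a weaker hypothesis than that of Corollary~\ref{cor:tight} is due to Colin and Honda \cite{CH} and Baldwin and Etnyre \cite{BE}. Zung \cite{Z} and Baldwin, Sivek and Zung \cite{BSZ} obtain tightness from a pseudo-Anosov flow, as we do, but by way of Reeb dynamics. We use the orbit space in the universal cover. This idea is modelled on Giroux's treatment of circle bundles \cite{G1}, and Bowden and Colin \cite{BC} apply it to the contact structures of an Anosov flow. It also covers reducible monodromy, and in Section~\ref{sec:comments} it answers the question that closes \cite{IK}.

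\begin{remark}
Unlike the argument of \cite{IK}, ours does not stay within open book foliations. It quotes the Nielsen--Thurston classification and the two classical Theorems~\ref{thm:tight} and \ref{thm:flow}. In particular it uses Bennequin's theorem and does not reprove it.
\end{remark}

\section{Review of open book foliations and monodromies}\label{sec:review}

Let $M$ be the manifold of the open book $(S,\phi)$, obtained from $S\times[0,1]$ by identifying $(x,1)$ with $(\phi(x),0)$ and collapsing the boundary to the binding $B$. Let $\theta\colon M\setminus B\to\R/\Z$ be the fibration and $S_t=\theta^{-1}(t)$.

The pages cut out a singular foliation on a Seifert surface $F$ of a closed braid. It is an \emph{open book foliation} \cite{IK1} if its singularities are transverse intersections with $B$ (\emph{elliptic points}) and saddle tangencies with distinct pages (\emph{hyperbolic points}). Both kinds have signs, and we write $e_-$ and $h_-$ for the numbers of negative ones. A regular leaf is an \emph{a-arc}, joining $\partial F$ to a positive elliptic point, a \emph{b-arc}, joining elliptic points of opposite signs, or a \emph{c-circle}. We always traverse a b-arc starting from its \emph{negative} end. As $t$ passes a hyperbolic point, the leaves are surgered along a \emph{describing arc}. This arc meets a b-arc from the right if the point is positive, and from the left if it is negative.

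Suppose that there are no c-circles. The graph $G_{--}$ has the negative elliptic points as vertices, and an edge made of two separatrices through each negative hyperbolic point. An edge that reaches $\partial F$ ends at a \emph{fake} vertex. The positive singularities form a graph $G_{++}$ in the same way. A disc without c-circles is a \emph{transverse overtwisted disc} if $G_{--}$ is a tree without fake vertices and $G_{++}$ is a circle. A vertex is \emph{strongly essential} if none of its b-arcs is boundary-parallel in its page. We need three facts from \cite{IK1}.

\begin{description}
\item[(F1)] An open book supports an overtwisted structure if and only if it contains a transverse overtwisted disc (Proposition 4.2 and Corollary 4.6).
\item[(F2)] Any $F$ is isotopic rel boundary to a surface with an open book foliation without c-circles (Theorem 2.5 and Proposition 2.6). The isotopy is a small perturbation followed by finger moves. The fingers follow generic arcs in the pages from $F$ to $B$, whose routes we may choose.
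\item[(F3)] $sl(\partial F,[F])+\chi(F)=2(e_--h_-)$ (Propositions 2.11 and 3.2).
\end{description}

A monodromy $\psi$ is \emph{right-veering at} a component $C$ of $\partial S$ if it sends no arc starting on $C$ strictly to the left. The Nielsen--Thurston classification \cite{Th} cuts a surface with $\chi(S)<0$ along a minimal reducing system into periodic and pseudo-Anosov \emph{pieces}. The coefficient $c(\psi,C)$ is the amount by which the piece next to $C$ is rotated relative to $C$, measured along the boundary orientation. We need two facts from \cite{HKM}.

\begin{description}
\item[(V1)] If $c(\psi,C)>0$ then $\psi$ is right-veering at $C$. If $\psi$ is right-veering at $C$ then $c(\psi,C)\geq0$, with equality only if the piece next to $C$ is periodic (Section 3).
\item[(V2)] If $\psi(a)$ is strictly to the left of $a$, there are arcs $\psi(a)=a_0,a_1,\dots,a_m=a$ with a common initial point such that $a_{j+1}$ meets $a_j$ only at that point and leaves it on the right of $a_j$ (Lemma 5.2).
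\end{description}

\begin{theorem}[\cite{Be,El,G2}]\label{thm:tight}
The standard contact structure on $S^3$ is tight. So is the structure supported by a product of positive Dehn twists.
\end{theorem}

\begin{theorem}[{Fried \cite{Fr}, Fenley--Mosher \cite[Proposition 4.1]{FM}}]\label{thm:flow}
Let $X$ be the mapping torus of a pseudo-Anosov map of a compact surface, with its suspension flow. On each boundary torus choose a primitive cohomology class with value at least $2$ on the closed orbits. These classes are represented by fibrations over circles, transverse to the flow, and collapsing the fibers gives a pseudo-Anosov flow on a closed manifold $\widehat X$. The universal cover of $\widehat X$ is $\R^2\times\R$, with the vertical lines as orbits.
\end{theorem}

The collapsed flow is transitive, so it does not matter whether pseudo-Anosov flows are defined topologically or smoothly \cite[Theorem 5.11]{AT}.

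\section{Outline of the proof of Theorem \ref{thm:main}}\label{sec:outline}

Let $T_C$ be the positive Dehn twist along a curve parallel to $C$. There are two cases.

\begin{proposition}\label{prop:attach}
Let $(S,\phi)$ be planar and overtwisted. If $T_C^{-1}\phi$ is not right-veering at $C$ for some $C$, then there is a transverse overtwisted disc satisfying {\bf(SE1)}.
\end{proposition}

\begin{proposition}\label{prop:tight}
Let $(S,\phi)$ be planar. If $T_C^{-1}\phi$ is right-veering at $C$ for every $C$, then $(S,\phi)$ is tight.
\end{proposition}

Section~\ref{sec:movie} encodes discs by their b-arcs. Section~\ref{sec:attach} turns an arc that $T_C^{-1}\phi$ moves to the left into a strongly essential end, and attaches copies of that end to a disc. Section~\ref{sec:flow} proves Proposition~\ref{prop:tight} using the suspension flow of $\phi$.

\section{Movie presentations of transverse overtwisted discs}\label{sec:movie}

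Fix finitely many points of $\partial S$, called \emph{tails}. A \emph{stage} is a system of disjoint properly embedded arcs, one starting at each tail. Their other endpoints are \emph{heads}. We consider two kinds of moves.
\begin{itemize}
\item A \emph{right} (\emph{left}) \emph{turn} replaces an arc $b$ by an arc that meets the stage only at the tail of $b$, and leaves it on the right (left) of $b$.
\item A \emph{positive} (\emph{negative}) \emph{switch} is surgery along a path in the complement of the stage that joins the right (left) sides of two different arcs. The two arcs exchange heads.
\end{itemize}
A \emph{movie} is a sequence of stages $\Gamma_0,\dots,\Gamma_n$ with $\Gamma_0=\phi(\Gamma_n)$, read cyclically, in which consecutive stages differ by one move and an isotopy rel $\partial S$. Its \emph{graph} has the tails as vertices and an edge for each negative switch. A head is \emph{temporary} if it is vacant at some stage.

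\begin{definition}
A \emph{tree movie} is a movie whose graph is a tree, whose moves are right turns and negative switches, and which contains at least one turn.
\end{definition}

Follow an arc round and round a movie, staying with its head at negative switches and with its tail at all other moves. If the graph is a tree, this \emph{circuit} visits every arc of every stage, because a product of transpositions forming a tree is a single cycle. In particular every head of a tree movie is temporary.

\begin{lemma}\label{lem:disc}
Up to small slides of the heads, the arcs of a tree movie are the b-arcs of a transverse overtwisted disc, and its graph is $G_{--}$.
\end{lemma}

\begin{proof}
Slide the heads so that each is occupied during just one cyclic interval of stages. Place the stages on successive pages, with a short a-arc at every vacant head. A negative switch is a negative hyperbolic point. To realize a right turn from $b$ to $b'$, take a describing arc that leaves the right side of $b$ near the tail, follows $b'$, and lands on the a-arc at the new head, on the side compatible with the orientations. After this positive hyperbolic point, retract the a-arc left at the old head.

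We obtain a connected embedded surface bounded by a closed braid, without c-circles, whose $G_{--}$ is the given tree. With $N$ tails and $m$ turns there are $m$ heads, so $\chi=(N+m)-(N-1+m)=1$ and the surface is a disc. Each edge of $G_{++}$ joins the old and new heads of a turn, so the circuit shows that $G_{++}$ is a circle.
\end{proof}

\begin{observation}\label{obs:split}
Suppose that a positive switch of arcs $b,d$ produces $b',d'$, with the same respective tails, and that the head $q$ of $d$ is temporary. Then the switch can be replaced by two right turns. First turn $b$ to a copy of $b'$ that runs along the right side of $d$ and ends at a point $q'$ beside $q$. Then turn $d$ to $d'$. In the later stages use $q'$ in place of $q$, until the original movie vacates $q$.
\end{observation}

The next lemma is a movie version of the construction in \cite[Theorem 4.3]{IK1}.

\begin{lemma}\label{lem:movie}
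Let $F$ be a disc with an open book foliation that has no c-circles and satisfies $e_->h_-$. Then there is a tree movie whose arcs, placed on the pages, lie arbitrarily close to $F$.
\end{lemma}

\begin{proof}
Some component $T$ of $G_{--}$ has more genuine vertices than edges, so it is a tree without fake vertices. The b-arcs starting on $T$ form a movie with graph $T$. A positive hyperbolic point acts on it as a right turn if it involves one of these arcs, and as a positive switch if it involves two. There is at least one turn, since otherwise the arcs would sweep out a closed surface in $F$.

If there are positive switches, one of them involves a temporary head. Indeed, follow the circuit from a positive switch to the first turn. The last positive switch passed on the way supplies the head that this turn vacates. Hence Observation~\ref{obs:split} removes the positive switches one by one.
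\end{proof}

\section{The new transverse overtwisted disc}\label{sec:attach}

\begin{definition}
A \emph{tip} is a movie with a single tail and no boundary-parallel arc, whose moves are one left turn and some right turns.
\end{definition}

A tip becomes a strongly essential vertex of valence one once its left turn is performed by a negative switch. We find tips by adapting the construction of \cite[Section 2]{IK2}.

\begin{lemma}\label{lem:tip}
If $S$ is planar and $\psi=T_C^{-1}\phi$ is not right-veering at $C$, then $(S,\phi)$ has a tip.
\end{lemma}

\begin{proof}
Let $a$ be an arc from $u\in C$ that $\psi$ sends strictly to the left, and take $a_0,\dots,a_m$ as in {\bf(V2)}. The arcs $a_0$ and $a_m$ are not boundary-parallel. A boundary-parallel arc from $u$ lies to the left of both or to the right of both, so no $a_j$ is boundary-parallel.

Suppose that every $a_j$ ends on $C$. Capping the other boundary components makes $S$ a disc, in which each right turn moves the head in the same direction along $C\setminus\{u\}$. This is impossible, as $a_0$ and $a_m$ have the same head. So some $a_i$ with $i<m$ ends off $C$.

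Let $a_i'$ leave $u$ on the left of $T_C(a_i)$, run once around $C$, and then run alongside $T_C(a_i)$ to $\partial S$. It is obtained from $T_C(a_i)$ by a left turn, and it is isotopic to $a_i$ with the head slid slightly. The tip is
\[ \phi(a)=T_C(a_0),\ \dots,\ T_C(a_i),\ a_i',\ a_{i+1},\ \dots,\ a_m=a. \qedhere \]
\end{proof}

\begin{lemma}\label{lem:disjoint}
Given a tip in an overtwisted open book, there is a tree movie that can be played simultaneously with any number of parallel copies of the tip.
\end{lemma}

\begin{proof}
Make the heads of the tip distinct and place its arcs $e_t$ on the pages $S_t$. The closure $E$ of their union consists of discs, one for each interval between turns, which meet only at the tail. So $E$ has arbitrarily small ball neighborhoods.

By {\bf(F1)} and {\bf(F3)} there is a closed braid $K$ bounding a disc with $sl=1$. We first make $K$ disjoint from $E$. Consider a generic crossing of $K$ with $e_t$. The oriented boundary $\partial S$ crosses the two ends of $e_t$ in opposite directions. So we can slide the crossing along $e_t$, by a braid isotopy, to an end $q$ where the strand moves in the direction of $\partial S$. There it passes from a point $q_-$ just before $q$ to a point $q_+$ just after $q$, closer to $\partial S$ than the rest of $K$.

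Let the strand instead wait at $q_-$ until a time $t^*\in(t,t+1)$, pass to $q_+$, and wait there until $t+1$. This inserts one right-handed turn around the binding. It is a positive stabilization, and so preserves the transverse knot type \cite{P}. If $q$ is a head, choose $t^*$ when $q$ is vacant. If $q$ is the tail, the strand passes from left to right. Then let $t^*$ be the time of the left turn, and cross the position of the new arc just before the turn and that of the old arc just after it. In both cases the crossing disappears and no other is created.

Now $K$ misses a ball neighborhood of $E$, and we isotope its spanning disc rel boundary off this ball. Every component of $S_t\setminus E$ contains an arc of $\partial S$, so we may apply {\bf(F2)} with fingers that avoid $E$. By {\bf(F3)} the resulting disc has $e_--h_-=1$, and Lemma~\ref{lem:movie} gives a tree movie that misses a neighborhood of $E$. Play the copies of the tip in that neighborhood. They turn one at a time, the rightmost first at a right turn and the leftmost first at the left turn.
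\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:attach}]
By Lemmas~\ref{lem:tip} and \ref{lem:disjoint}, there is a movie consisting of a tree movie with graph $T$ and two copies of a tip for each vertex of $T$. All of its heads are temporary, and this will remain true. Let $v$ be a vertex of $T$ and $u$ the tail of one of its two tips. We join $v$ to $u$ by a path of new vertices, and eliminate the left turn of $u$.

\smallskip
\textbf{Step 1}: \emph{Adding a vertex} (cf.\ \cite[Example 3.1]{IK2}).
Call a point of $\partial S$ \emph{free} if it is neither a head nor a tail. Suppose that at some stage a path in the complement joins the left side of an arc $b$ to a free point $q$. Add to every stage a tiny boundary-parallel arc $s$ at $q$, running in the direction of $\partial S$. Its left side faces away from its half-disc. At the given stage insert the negative switch of $b$ and $s$ along the path, followed by the positive switch that undoes it. The head of $b$ is temporary, so Observation~\ref{obs:split} replaces this positive switch by two right turns, the second of which restores $s$. The graph gains one vertex, joined to the tail of $b$.

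\smallskip
\textbf{Step 2}: \emph{Reaching the tip.}
Say that two free points \emph{see} each other if they lie in the same complementary region at some stage. The free points just on either side of a head see each other when that head is vacant. At a fixed stage this links the regions on the two sides of each arc. Since $S$ is connected, any two free points are joined by a chain in which each point sees the next.

Let the left turn of $u$ replace $e$ by $e'$, and let $w$ be the head of $e'$. Take a chain from a point just before $v$ to a point just before $w$. Apply Step 1 at each of its points in order, taking for $b$ first the arc of $v$ and afterwards the most recent tiny arc. Apply Step 1 once more, at a point between the end of the chain and $w$, and at the stage immediately preceding the left turn. Let $s$ be this last tiny arc and $x$ its tail.

\smallskip
\textbf{Step 3}: \emph{Attaching the tip.}
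The movie now contains two consecutive moves: the arc of $x$ turns right to $s$, and then $e$ turns left to $e'$. Before them, both $w$ and the head of $s$ are vacant. Replace these two moves by three.
\begin{enumerate}
\item Turn the arc of $x$ right to the tiny arc $s^+$ from $x$ to $w$.
\item Perform the negative switch of $e$ and $s^+$ along a path that follows $e'$. The arc of $u$ becomes $e'$.
\item Turn the arc of $x$ right to $s$.
\end{enumerate}
The resulting stage is the same as before. The left turn is gone, and an edge joins $x$ to $u$.

\smallskip
After doing this for all the tips we have a tree movie. The vertices of $T$ and the vertices added in Step 2 have valence at least two. The remaining vertices are the tails of the tips, and none of their arcs is boundary-parallel. Lemma~\ref{lem:disc} gives a disc satisfying {\bf(SE1)}.
\end{proof}

\section{Embedding the disc in the standard sphere}\label{sec:flow}

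We measure arguments of complex numbers in $\R/\Z$. A continuous flow on $M$ is \emph{adapted} if it increases $\theta$ at unit speed, and each component of $B$ has a neighborhood with positively oriented coordinates $(w,z)\in D^2\times\R/\Z$ in which $\theta=\arg w$ and the time $s$ map is $(e^{2\pi is}w,z+cs)$ for some $c>0$.

A flow on a compact manifold $Y$ \emph{escapes} if its lift to the universal cover is proper, that is, if each compact set is disjoint from its image at all large times. A class in $H^1(Y;\Z)$, viewed as a map to the circle, is \emph{increasing} if its increment along orbit segments of length $s$ tends uniformly to $+\infty$ with $s$. A flow with an increasing class escapes, because the class lifts to a real function on the universal cover.

\begin{lemma}\label{lem:sphere}
An open book with an adapted flow that escapes is tight.
\end{lemma}

\begin{proof}
The lifted action on the universal cover $\widetilde M$ is proper, hence free. Discs in the pages and meridian discs of the binding are local sections. So $\widetilde M$ is a principal $\R$-bundle over a Hausdorff surface $\cO$. Thus $\widetilde M=\cO\times\R$, and $\cO$ is oriented and simply connected. The binding lifts to $Z\times\R$ for a closed discrete set $Z\neq\emptyset$, and
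\[ \theta(x,s)=s+f(x),\qquad f\colon\cO\setminus Z\to\R/\Z. \]
Near a point of $Z$ the coordinate $w$ is positively oriented, because $c>0$, and $f-\arg w$ extends continuously. So $f$ has winding number $+1$ about every point of $Z$. On a sphere these numbers would sum to zero, so $\cO$ is a plane.

Suppose that there is a transverse overtwisted disc, and lift it to $\widetilde M$. We may assume that it lies in the interior of $\Delta\times(0,L)$, where $\Delta$ is a closed disc with $\partial\Delta\cap Z=\emptyset$ and $L>|\Delta\cap Z|$ is an integer. Embed $\Delta$ in $\mathbb C$, preserving orientation, so that $\arg(x-x_0)=\arg w$ near each $x_0\in\Delta\cap Z$. Choose a polynomial $p$ of degree $L$ with simple roots, whose roots in $\Delta$ are the points of $\Delta\cap Z$. Then $f-\arg p$ extends continuously over $\Delta$, and so lifts to $g\colon\Delta\to\R$. Put
\[ \iota(x,s)=e^{2\pi i(s+g(x))/L}\,\frac{(1,x)}{\sqrt{1+|x|^2}},\qquad Q(z_0,z_1)=z_0^L\,p(z_1/z_0). \]
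Then $\iota$ is an orientation-preserving embedding of $\Delta\times(0,L)$ in $S^3$, and $\arg Q\circ\iota=\theta$.

The open book $\arg Q$ supports the standard structure on $S^3$, since the Hopf flow is positively transverse to its pages and positively tangent to its binding. In it, the image of our disc has the same foliation as before. Although $\iota$ is only continuous, the proof of Lemma~\ref{lem:movie} applies, as it uses only the isotopy classes of the leaves and the surgeries between them. So this open book has a tree movie, and by Lemma~\ref{lem:disc} a smooth transverse overtwisted disc. This contradicts {\bf(F1)} and Theorem~\ref{thm:tight}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:tight}]
By Theorem~\ref{thm:tight} we may assume that $\phi$ is not a product of positive twists. This excludes the disc and the annulus. We construct an adapted flow that escapes.

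\smallskip
\textbf{Step 1}: \emph{The flow.}
Divide $S$ into its pieces, annuli around the reducing curves, and boundary collars. Since $S$ is planar, different reducing curves partition the boundary components differently, so $\phi$ preserves each curve and each piece. A periodic piece is planar with at least three invariant boundary curves, so the map on it is the identity. We call such a piece \emph{fixed}. By {\bf(V1)} we have $c(\phi,C)\geq1$ for every $C$, with equality only next to a fixed piece.

Extend the maps of the pieces over the annuli so that each concentric circle is invariant and the rotation number varies monotonically. On the collar of $C$ keep the rotation number equal to $c=c(\phi,C)$, and end with a rigid rotation. Suspend this map and glue in the solid tori of the definition above. This gives an adapted flow on $M$. Over an annulus, orbits travel in homological directions lying between those of the closed orbits at its two ends. So a class that is positive on those closed orbits is increasing over the annulus.

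\smallskip
\textbf{Step 2}: \emph{Plugs.}
Let $\gamma$ be an oriented boundary curve of a piece $P$, and $d_\gamma$ the class of a closed orbit in the torus over $\gamma$. Call the part $V$ of $M$ beyond this torus a \emph{plug} if it is a solid torus and $H^1(V)$ has an increasing generator $\zeta$ with $\zeta(\gamma)>0$. Its \emph{multiplicity} is $\zeta(d_\gamma)$. We start with the plugs given by the collars. For these $d_\gamma=n\mu+k\gamma$, where $\mu$ is the meridian and $c(\phi,C)=k/n$ in lowest terms, so the multiplicity is $k$. Therefore:
\begin{itemize}
\item[$(*)$] Every plug has multiplicity at least $2$, except for collar plugs with $c(\phi,C)=1$.
\end{itemize}
Let the \emph{block} $Y_P$ be the mapping torus of $P$ together with its plugs. If $P$ is fixed, then $Y_P$ is a Seifert manifold. Its fiber $h$ is an orbit in $P\times S^1$, and the cores of the plugs are fibers of the stated multiplicities.

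Suppose that such a block is a solid torus. Then $P$ has plugs at all of its boundary curves but one, say $\gamma_0$. There are at least two plugs and at most one exceptional fiber, so by $(*)$ one plug comes from a collar with $c(\phi,C)=1$. The restriction $\phi'$ of $\phi$ to the subsurface beyond $\gamma_0$ is right-veering at $\gamma_0$. Indeed, if $\phi'$ sent an arc to the left, prolonging its ends on $\gamma_0$ through $P$ to $C$ would give an arc that $T_C^{-1}\phi$ sends to the left. By {\bf(V1)}, $c(\phi',\gamma_0)=k/n$ is positive: were it zero, the next piece $P'$ would be fixed and the reducing curve superfluous.

Let $V$ be the union of $Y_P$ and the thickened torus leading to $P'$, and let $\zeta$ be the generator of $H^1(V)$ with $\zeta(h)>0$. On each plug of $P$ it is a positive multiple of the increasing generator. The boundary curve $\gamma$ of $P'$ facing $P$ is homologous to the sum of the plugged boundary curves of $P$, so $\zeta(\gamma)>0$. As $d_\gamma=nh+k\gamma$, we get $\zeta(d_\gamma)\geq2$, and $\zeta$ is increasing on $V$ by Step 1. So $V$ is a plug of $P'$ satisfying $(*)$. Discard the piece $P$, and repeat until no fixed block is a solid torus.

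\smallskip
\textbf{Step 3}: \emph{Every remaining block has incompressible boundary, and its flow escapes.}
First let $P$ be fixed. The block has nonempty boundary. Otherwise all the other pieces would have been discarded, and by Step 2 the map $\phi$ would be a product of positive twists. A Seifert manifold other than a solid torus has incompressible boundary. Since the base is orientable and has boundary, some class in $H^1(Y_P)$ is positive on $h$. This class is increasing on $P\times S^1$ and on every plug.

Now let $P$ be pseudo-Anosov, with mapping torus $X$. By $(*)$ and Step 1 its plugs have multiplicity at least $2$. Apply Theorem~\ref{thm:flow}, with the classes $\zeta$ on the plugged tori and any admissible classes on the others. Since $\zeta$ extends over its plug, the collapse extends to a map $Y_P\to\widehat X$ that sends each plug to a closed orbit. This map sends orbits into orbits. The net distance travelled in time $s$ tends uniformly to infinity, on $X$ by transversality and compactness, and on the plugs because $\zeta$ is increasing. The flow on $\widehat X$ escapes, so lifting the map to universal covers shows that the flow on $Y_P$ escapes.

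Moreover $Y_P$ is homeomorphic to the exterior of some closed orbits of $\widehat X$, and these lift to vertical lines in $\R^2\times\R$. An essential loop on $\partial Y_P$ therefore lifts either to an open path or to a loop that links one of these lines. So $\partial Y_P$ is incompressible.

\smallskip
\textbf{Step 4}: \emph{Conclusion.}
The manifold $M$ is the union of the blocks and the thickened tori between them. On the latter $\theta$ is increasing. All the gluing tori are incompressible, so $\widetilde M$ is a locally finite union of closed invariant copies of the universal covers of these parts. The flow is proper on each copy, hence on $\widetilde M$. Lemma~\ref{lem:sphere} completes the proof.
\end{proof}

\section{Proofs of Theorem \ref{thm:main} and Corollary \ref{cor:tight}}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Since $(S,\phi)$ is overtwisted, Proposition~\ref{prop:tight} gives a component $C$ at which $T_C^{-1}\phi$ is not right-veering. Now apply Proposition~\ref{prop:attach}.
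\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:tight}]
For the disc and the annulus use Theorem~\ref{thm:tight}. Otherwise $c(T_C^{-1}\phi,C)=c(\phi,C)-1>0$ for every $C$, so {\bf(V1)} and Proposition~\ref{prop:tight} apply.
\end{proof}

\section{Questions and comments}\label{sec:comments}

Ito and Kawamuro ask in \cite[Section 8]{IK} whether Corollary~\ref{cor:tight} holds without planarity. It does.

\begin{theorem}
An open book of any genus with $c(\phi,C)>1$ for every $C$ is tight.
\end{theorem}

\begin{proof}
Assume that $S$ has positive genus and $r$ boundary components. Suspend the Nielsen--Thurston representative, treating the collars as in Step 1 of Section~\ref{sec:flow}. Use only the collar plugs, which all have multiplicity at least $2$. The parts of $M$ that miss $B$ are mapping tori, with incompressible boundary and with $\theta$ increasing. Pseudo-Anosov blocks are handled by Step 3.

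Let $P$ be a periodic piece of order $n$ that has plugs. The coefficients at these plugs are $k_j/n$ in lowest terms, so their multiplicities satisfy $k_j>n$. The Seifert manifold $Y_P$ is not a solid torus. Otherwise it would have a single plug and no other exceptional fiber, so $P$ would cover an annulus. If $Y_P$ has boundary, the argument for fixed pieces in Step 3 therefore applies. If $Y_P=M$, we may take the flow to be a circle action. Its base orbifold has Euler characteristic
\[ \frac{\chi(S)}{n}+\sum_j\frac1{k_j}<\frac{\chi(S)+r}{n}\leq0, \]
so $\widetilde M=\R^2\times\R$ with vertical orbits. In all cases Step 4 applies.
\end{proof}

The only use of planarity in Section~\ref{sec:attach} is to find a tip. Thus, in any genus, an overtwisted open book with a tip contains a disc satisfying {\bf(SE1)}.

\begin{question}
Does every overtwisted open book have a tip?
\end{question}

\end{document}
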